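\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Computing the $k$-Edge-Connected Components in Linear Time:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kosinas proved that the $5$-edge-connected components of an undirected multigraph can be computed deterministically in linear time, and Korhonen extended this to the $k$-edge-connected components, for every fixed $k$. Both proofs are long. We give a self-contained proof of a few pages, which works for every fixed $k$. It uses no classification of cuts on a DFS-tree, no analysis of crossing cuts, and no tree decompositions. The algorithm first shrinks the parts of the graph that have bounded size and a small boundary. In what remains, it finds a small fraction of the edges that contains every minimal cut with fewer than $k$ edges and two large sides. It contracts all other edges and recurses. The price of the short proof is a very large constant in the running time.
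\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem definition}
Consider an undirected multigraph $G$ with $n$ vertices and $m$ edges, and a positive integer $k$. Two vertices are \emph{$k$-edge-connected} if they remain connected after the deletion of any set of fewer than $k$ edges. This is an equivalence relation, and its classes are the \emph{$k$-edge-connected components} of $G$. The problem is to compute this partition of the vertex set in $O(m+n)$ time.

For a long time the problem was solved for one value of $k$ at a time: for $k=2$ by Tarjan~\cite{Tarjan}; for $k=3$ by Galil and Italiano~\cite{GI}, using the algorithm of Hopcroft and Tarjan~\cite{HT}; for $k=4$ by Georgiadis, Italiano and Kosinas~\cite{GIK} and by Nadara, Radecki, Smulewicz and Soko{\l}owski~\cite{NRSS}; and for $k=5$ by Kosinas~\cite{Kosinas}. Our purpose is to give a simple proof of the last result.

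\subsection{Related work}
We know of two earlier proofs. Kosinas~\cite{Kosinas} reduces the problem to $3$-edge-connected graphs, and computes a compact representation of their $4$-edge cuts through an extensive case analysis on a DFS-tree. He then studies how these cuts cross, in order to extract a non-crossing family that determines the components.

Korhonen~\cite{Korhonen} solves the problem for all $k$, in $k^{O(k^2)}n+O(m)$ time. He derives this from an algorithm for $k$-lean tree decompositions, whose proof consists of nine main lemmas and involves tangles and decompositions of hypergraphs. He raises the question of whether the components can be obtained without passing through vertex connectivity. The obstacle that he identifies is that his recursion contracts a matching, following Bodlaender~\cite{Bodlaender}, and this may destroy small balanced edge cuts. Our algorithm also recurses on a contracted graph, but it finds edges whose contraction preserves those cuts.

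The components can also be read from a (partial) Gomory--Hu tree, and the algorithms in \cite{HKP,AKL} do this in near-linear or almost-linear time. Recent preprints announce deterministic linear-time algorithms for the related problems of global minimum and near-minimum cuts~\cite{GH,Near}. We use none of these results.

\subsection{Our contribution}
We give a short proof of the following theorem. Its case $k=5$ is the main result of~\cite{Kosinas}.

\begin{theorem}
\label{theorem:main}
For every fixed $k$, there is a deterministic algorithm that computes the $k$-edge-connected components of an undirected multigraph with $n$ vertices and $m$ edges in $O(m+n)$ time.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{proposition:main} to every connected component.
\end{proof}

The proof invokes no external theorem, and in particular no algorithm for smaller values of $k$. The algorithm needs only graph searches, linked lists, counters, and exhaustive search in subgraphs of constant size. It works with edge cuts throughout, and so it answers the question of Korhonen mentioned above.

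The gain is in the proof only. Our hidden constant is five-fold exponential in $k$, which makes the algorithm impractical even for $k=5$. Also, the earlier papers establish further results along the way, which we neither need nor reprove. These include the representation of all $4$-edge cuts and the query oracles in~\cite{Kosinas}, and the tree structures in~\cite{Korhonen}.

\subsection{Technical overview}
Call a cut \emph{small} if it has fewer than $k$ edges. It is enough to consider small cuts with two connected sides, and it is easy to make the degrees bounded. The cuts that have a side of bounded size can then be listed by brute force. We call the remaining ones \emph{deep}. Our aim is to find a small fraction of the edges that contains all deep cuts, because we can then contract the other edges and recurse.

\subsubsection{Removing the thin parts}
Such an edge set need not exist: in a long cycle, every edge lies in a deep $2$-edge cut. So we first shrink every connected set that has few boundary edges and whose size lies between two suitable constants. We do this by contracting the edges that avoid a bounded number of minimum cuts, as in the mimicking networks of Hagerup et al.~\cite{HKNR} and Chalermsook et al.~\cite{CDL}. Applying local replacements exhaustively, and undoing them to recover a solution, is the graph reduction method of~\cite{ACPS,BF}.

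\subsubsection{Covering the deep cuts}
Next we choose $k$ disjoint families of connected sets of constant size, called \emph{seeds}, such that every vertex is close to a seed of every family. A small cut leaves one of the families intact, by a pigeonhole argument like Baker's~\cite{Baker}.

Within each family, we merge the seeds into groups. We pack paths between different groups, and we merge two groups when the packing shows that no small cut that leaves the family intact can separate them. This step adapts the spanning-forest certificates of Nagamochi and Ibaraki~\cite{NI}, and their repeated use by Matula~\cite{Matula}. When the merging stops, the groups can be cut off from each other with $O(k)$ edges per group, apart from a small error term. Since the thin parts are gone, a group that can be cut off so cheaply must occupy a very large region. Hence there are few groups, and few vertices are close to two of them. On the other hand, in the family that a deep cut leaves intact, every edge of the cut is close to two groups, one on each side.

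The resulting statement, Proposition~\ref{proposition:cover}, is the part of the proof that we believe to be new.

\subsubsection{The full algorithm}
On a connected graph with $m$ edges, we proceed as follows.
\begin{enumerate}
\item Make the degrees bounded, and remove the thin parts.
\item Find at most $m/2$ edges that contain all deep cuts, contract the other edges, and recurse.
\item Refine the resulting partition by the small cuts that have a side of bounded size.
\item Undo Step 1.
\end{enumerate}
The running times of the successive calls form a geometric series, as in \cite{Bodlaender,NRSS,Kosinas,Korhonen}.

\subsection{Organization of this paper}
Section~\ref{section:preliminaries} fixes the terminology and the constants. Section~\ref{section:reduce} removes the thin parts, Section~\ref{section:cover} covers the deep cuts, and Section~\ref{section:components} assembles the algorithm.

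\section{Preliminaries}
\label{section:preliminaries}

\subsection{Basic graph terminology}
The integer $k$ is fixed from now on, and the constants in the $O$-notation depend only on $k$. Graphs may have parallel edges; self-loops are discarded whenever they occur. Paths do not repeat vertices. Let $G=(V,E)$ be a graph. A set $X\subseteq V$ is \emph{connected} if it is non-empty and the induced subgraph $G[X]$ is connected. The \emph{ball} $B(v,\rho)$ consists of the vertices at distance at most $\rho$ from $v$.

We identify a \emph{cut} with an arbitrary set $Y\subseteq V$; its \emph{sides} are $Y$ and $V\setminus Y$. We write $\partial(Y)$ for the set of edges between the sides, and $d(Y)=|\partial(Y)|$. The cut is \emph{small} if $d(Y)<k$, and it is a \emph{bond} if both sides are connected. It \emph{separates} two vertices if it contains exactly one of them, and it \emph{splits} a vertex set if it separates two vertices of that set.

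For $F\subseteq E$, the graph $G/F$ is obtained by contracting the edges of $F$. By taking preimages, the cuts of $G/F$ correspond exactly to the cuts $Y$ of $G$ with $\partial(Y)\cap F=\emptyset$. Corresponding cuts have the same edges.

\subsection{Partitions and $k$-edge-connected components}
We write $x\equiv y$ if no small cut separates $x$ and $y$. This is the relation of $k$-edge-connectivity, and we refer to the $k$-edge-connected components simply as \emph{classes}.

If $G$ is connected and $x\not\equiv y$, then some small \emph{bond} separates $x$ and $y$. Indeed, delete a smallest set of edges that disconnects $x$ from $y$. Every deleted edge joins the connected component of $x$ to that of $y$, so there is no third connected component.

We store a partition as a collection of doubly linked lists, with a pointer from every vertex to its list. To \emph{refine} it by a set $Y$ is to replace every part $C$ with the non-empty sets among $C\cap Y$ and $C\setminus Y$. This takes $O(|Y|)$ time.

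\subsection{Notation}
We use the following constants, each defined in terms of the previous ones:
\begin{align*}
D&=16k, & f&=k\,2^{D+2}(k+1)^{2^{D+2}}, & \Delta&=f+D,\\
h&=k\Delta, & L&=2k\Delta^{2h+1}, & \ell&=36k\Delta^{2L+3}.
\end{align*}
In a graph of maximum degree at most $\Delta$, we have $|B(v,\rho)|\leq\Delta^{\rho+1}$. In such a graph, every vertex lies in $O(1)$ connected sets and $O(1)$ paths with at most $\ell$ vertices, and these can be listed in $O(1)$ time. We will use these facts without further comment. For a condition $\pi$, we let $[\pi]$ be $1$ if $\pi$ holds, and $0$ otherwise.

\section{Computing a reduced graph}
\label{section:reduce}

\begin{definition}[Reduced graph]
A connected set $X$ is \emph{reducible} if $\Delta\leq|X|\leq\ell$ and $d(X)\leq D$. A graph is \emph{reduced} if it is connected, has maximum degree at most $\Delta$, and has no reducible set.
\end{definition}

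From the outside, the pairs of vertices in a reducible set behave in a number of ways that does not depend on $\ell$. Thus it suffices to preserve the cuts of one pair of each kind.

\begin{lemma}
\label{lemma:reduce}
Let $G=(V,E)$ have maximum degree at most $\Delta$, and let $X$ be a reducible set. In $O(1)$ time, we can find a non-empty set $F$ of edges of $G[X]$ such that $G/F$ has maximum degree at most $\Delta$, and the classes of $G/F$ can be turned into the classes of $G$ in $O(1)$ time.
\end{lemma}
\begin{proof}
Let $P$ consist of the vertices of $X$ that have a neighbor outside $X$, so that $|P|\leq D$. For $U\subseteq X$, let $d_X(U)$ be the number of edges between $U$ and $X\setminus U$. The \emph{profile} of a pair $(u,v)\in X\times X$, where $u=v$ is allowed, is the function
\[
\varphi_{uv}(A,\alpha,\beta)=\min\bigl(\{k\}\cup\{d_X(U)\mid U\subseteq X,\ U\cap P=A,\ [u\in U]=\alpha,\ [v\in U]=\beta\}\bigr),
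\]
defined for $A\subseteq P$ and $\alpha,\beta\in\{0,1\}$. There are at most $2^{D+2}$ triples $(A,\alpha,\beta)$, and hence at most $(k+1)^{2^{D+2}}$ profiles.

For every profile that occurs, choose one pair $(a,b)$ with this profile as its \emph{representative}. For every triple with $\varphi_{ab}(A,\alpha,\beta)<k$, choose a set $U$ that attains the minimum, and mark the edges between $U$ and $X\setminus U$. At most $f$ edges are marked in total. Let $F$ be the set of unmarked edges of $G[X]$. Since $|X|\leq\ell$, all this takes $O(1)$ time.

Since $G[X]$ has at least $\Delta-1>f$ edges, $F$ is non-empty. Write $x'$ for the image of a vertex $x$ in $G/F$, and $X'$ for the image of $X$. The vertices of $X'$ have degree at most $f+D=\Delta$, and the other degrees are unchanged.

Now let $(u,v)\in X\times X$, and let $(a,b)$ be the representative of its profile. For $Z\subseteq V\setminus X$ and $\alpha,\beta\in\{0,1\}$, we claim that the following are equivalent.
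\begin{enumerate}[label=(\roman*)]
\item $G$ has a small cut $Y$ with $Y\setminus X=Z$, $[u\in Y]=\alpha$ and $[v\in Y]=\beta$.
\item $G$ has a small cut $Y$ with $Y\setminus X=Z$, $[a\in Y]=\alpha$, $[b\in Y]=\beta$ and $\partial(Y)\cap F=\emptyset$.
\end{enumerate}
An edge that is not in $G[X]$ has both endpoints in $(V\setminus X)\cup P$. Hence there is a non-negative function $g$ such that $d(Y)=d_X(Y\cap X)+g(Y\setminus X,Y\cap P)$ for every cut $Y$. So (i) holds if and only if $\varphi_{uv}(A,\alpha,\beta)+g(Z,A)<k$ for some $A\subseteq P$. Likewise, (ii) implies that $\varphi_{ab}(A,\alpha,\beta)+g(Z,A)<k$ for some $A\subseteq P$. Conversely, this inequality gives (ii), with $Y=Z\cup U$ for the set $U$ that we chose for $(a,b)$ and $(A,\alpha,\beta)$. The claim follows because $\varphi_{uv}=\varphi_{ab}$.

The cuts with $\partial(Y)\cap F=\emptyset$ are the cuts of $G/F$. Thus, for all $w,z\in V\setminus X$, the claim gives
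\[
(1)\ \ w\equiv z\iff w'\equiv z',\qquad
(2)\ \ u\equiv w\iff a'\equiv w',\qquad
(3)\ \ u\equiv v\iff a'\equiv b',
\]
where the left sides refer to $G$ and the right sides to $G/F$.

Suppose that we are given the classes of $G/F$. By $(1)$, the vertices outside $X$ are already grouped correctly. For every $u\in X$, take the representative $(a,b)$ of the profile of $(u,u)$. Test whether the list of $a'$ contains a vertex outside $X'$, by reading at most $|X'|+1$ of its entries. If it does, then $u$ belongs in this list, by $(2)$. If it does not, then $(2)$ shows that the class of $u$ is contained in $X$, and $(3)$ determines this class. After these tests, we remove the vertices of $X'$, discard any emptied lists, and insert the vertices of $X$ into their old or new lists. This takes $O(1)$ time.
\end{proof}

\begin{proposition}
\label{proposition:reduce}
Let $G$ be a connected graph with $n$ vertices and maximum degree at most $\Delta$. In $O(n)$ time, we can compute a reduced graph with at most $n$ vertices, whose classes can be turned into the classes of $G$ in $O(n)$ time.
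\end{proposition}
\begin{proof}
Put all vertices on a stack. While the stack is non-empty, pop a vertex $v$. If $v$ still exists, search in $O(1)$ time for a reducible set $X$ that contains it. If there is one, perform the contraction of Lemma~\ref{lemma:reduce}, and push the vertices of the image $X'$ of $X$.

Between iterations, every reducible set contains a vertex that is on the stack. This is because a reducible set that avoids $X'$ after a contraction was already reducible before it, and did not contain $v$. So the final graph is reduced. Every contraction decreases the number of vertices, so there are fewer than $n$ contractions and $O(n)$ stack operations. To recover the classes, undo the contractions in reverse order, using Lemma~\ref{lemma:reduce}.
\end{proof}

\section{Computing a small set of edges that covers the deep bonds}
\label{section:cover}

In this section, $G=(V,E)$ is a reduced graph with $n$ vertices and $m\leq\Delta n/2$ edges.

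\begin{definition}[Deep bond]
A bond is \emph{deep} if it is small and each of its sides has more than $L$ vertices.
\end{definition}

\subsection{Choosing the seeds}
A \emph{seed} is a connected set of $\Delta$ vertices.

\begin{lemma}
\label{lemma:seeds}
In $O(n)$ time, we can compute families $\mathcal{S}_1,\dots,\mathcal{S}_k$ of pairwise disjoint seeds such that, for every deep bond $Y$:
\begin{enumerate}[label=(\alph*)]
\item There is an $i$ such that $Y$ splits no seed of $\mathcal{S}_i$.
\item For every $i$, and every endpoint $u$ of an edge of $\partial(Y)$, the ball $B(u,2L)$ contains a seed of $\mathcal{S}_i$ that lies in $Y$, and a seed of $\mathcal{S}_i$ that lies in $V\setminus Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scan the $O(n)$ paths with $h=k\Delta$ vertices, and greedily select a maximal family of vertex-disjoint ones. Divide every selected path into $k$ consecutive seeds, and put the $i$-th of them into $\mathcal{S}_i$.

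(a) A seed that is split by $Y$ contains both endpoints of an edge of $\partial(Y)$. The seeds are disjoint, so fewer than $k$ of them are split.

(b) Let $x$ be any vertex. Since $Y$ is deep, we have $n>L\geq\Delta^h\geq|B(x,h-1)|$, and so some path with $h$ vertices starts at $x$. By maximality it meets a selected path, which then lies in $B(x,2h)$. Thus every ball of radius $2h$ contains a seed of $\mathcal{S}_i$.

Let $u$ be an endpoint of $e\in\partial(Y)$, and let $U$ be either side of $Y$. Starting from the endpoint of $e$ in $U$, grow a connected subset of $U$ with $L$ vertices. It lies in $B(u,L)$. The edges of $\partial(Y)$ have fewer than $2k$ endpoints, so fewer than $2k\Delta^{2h+1}=L$ vertices are within distance $2h$ of these endpoints. Hence our subset has a vertex $x$ for which $B(x,2h)$ contains none of the endpoints. This ball lies in $U$ and contains a seed of $\mathcal{S}_i$. It also lies in $B(u,2L)$, because $2h\leq L$.
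\end{proof}

\subsection{Packing paths between groups}
Let $\mathcal{T}$ be a family of pairwise disjoint non-empty vertex sets, which we call \emph{groups}. A \emph{link} is a path whose endpoints lie in two different groups. A path is \emph{short} if it has fewer than $\ell$ edges. An \emph{isolation} of $\mathcal{T}$ is a family of pairwise disjoint vertex sets $X_T\supseteq T$, one for every $T\in\mathcal{T}$. Its \emph{cost} is $\sum_{T\in\mathcal{T}}d(X_T)$. Isolations appear only in the analysis.

The next lemma is an approximate form of the path packing theorem of Lov\'asz and Cherkassky~\cite{Lovasz,Cherkassky}. We prove it directly, with two standard devices: prices that grow with the congestion~\cite{Rosenthal,SM}, and ball growing~\cite{GVY}.

\begin{lemma}
\label{lemma:packing}
Given $\mathcal{T}$, in $O(n)$ time we can compute a multiset $\mathcal{P}$ of short links, such that every edge is used by at most $2\ell$ members of $\mathcal{P}$, and $\mathcal{T}$ has an isolation of cost at most $4(|\mathcal{P}|+m)/\ell$.
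\end{lemma}
\begin{proof}
Let $w(e)$ denote the number of members of $\mathcal{P}$ that use the edge $e$. Put $c(j)=\max\{1,j-\ell\}$ and
\[
\Phi=\ell\,|\mathcal{P}|-\sum_{e\in E}\sum_{j=1}^{w(e)}c(j).
\]
In other words, every link earns $\ell$, and the $j$-th use of an edge has price $c(j)$. Start with $\mathcal{P}=\emptyset$. As long as $\Phi$ can be increased by adding one short link to $\mathcal{P}$, or by removing one member from it, do so.

A link $Q$ is added only if $\sum_{e\in Q}c(w(e)+1)<\ell$. Hence $w(e)\leq2\ell$ at all times, and so $|\mathcal{P}|\leq2\ell m$ and $\Phi\leq2\ell^2m$. Since $\Phi$ is an integer and starts at $0$, there are $O(n)$ moves. There are $O(n)$ short links, and each shares an edge with $O(1)$ others. So we can maintain a list of the improving moves in $O(1)$ time per move, and the total time is $O(n)$.

At the end, give every edge the integer length $y(e)=c(w(e)+1)\geq1$. Every link has $y$-length at least $\ell$. For a short link, this holds because adding it does not increase $\Phi$; any other link has at least $\ell$ edges.

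No removal increases $\Phi$ either, so $\sum_{e\in Q}c(w(e))\leq\ell$ for every $Q\in\mathcal{P}$. Summing over $\mathcal{P}$ gives $\sum_e w(e)c(w(e))\leq\ell|\mathcal{P}|$. If $w(e)\leq\ell$, then $y(e)=1$. Otherwise, $y(e)=1+c(w(e))\leq1+w(e)c(w(e))/\ell$. Therefore,
\[
\sum_{e\in E}y(e)\leq m+|\mathcal{P}|.
\]

For $\theta\in\{0,1,\dots,\ell/2-1\}$, let $X_T^\theta=\{v\in V\mid \mathrm{dist}_y(T,v)\leq\theta\}$. No vertex has $y$-distance less than $\ell/2$ from two groups, so every $\theta$ gives an isolation. Consider an edge $e$, with its endpoints in a given order $(u,v)$. If $u\in X_T^\theta$ and $v\notin X_T^\theta$, then $T$ is determined by $u$, and
\[
\mathrm{dist}_y(T,u)\leq\theta<\mathrm{dist}_y(T,u)+y(e).
\]
So this happens for at most $y(e)$ pairs $(T,\theta)$. The costs of the $\ell/2$ isolations thus add up to at most $2\sum_e y(e)\leq2(m+|\mathcal{P}|)$, and the cheapest one satisfies the claimed bound.
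\end{proof}

\subsection{Merging the seeds into groups}
Algorithm~\ref{algorithm:merge} uses the packing to merge groups, and stops when it no longer makes enough progress.

\begin{algorithm}[ht]
\caption{\textsf{Merge a family $\mathcal{S}$ of pairwise disjoint seeds into groups}}
\label{algorithm:merge}
\DontPrintSemicolon
$\mathcal{T}\leftarrow\mathcal{S}$\;
\While{true}{
  compute a multiset $\mathcal{P}$ of short links for $\mathcal{T}$, by Lemma~\ref{lemma:packing}\;
  form the multigraph $H$ on vertex set $\mathcal{T}$ that has, for every member of $\mathcal{P}$, an edge between the groups of its endpoints\;
  \lFor{$j\leftarrow1$ \KwTo $2k\ell$}{delete from $H$ the edges of a maximal forest of $H$}
  \lIf{$H$ has at most $m$ edges}{\Return $\mathcal{T}$}
  merge the groups within every connected component of $H$ into one group\;
}
\end{algorithm}

\begin{lemma}
\label{lemma:merge}
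Algorithm~\ref{algorithm:merge} runs in $O(n)$ time, and its output $\mathcal{T}$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item A small cut that splits no seed of $\mathcal{S}$ splits no group of $\mathcal{T}$.
\item $\mathcal{T}$ has an isolation of cost at most $9\Delta n/\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every iteration takes $O(n)$ time, because $|\mathcal{P}|\leq2\ell m$. In every iteration except the last, more than $m$ members of $\mathcal{P}$ have their two endpoints merged into one group. A path occurs at most $2\ell$ times in $\mathcal{P}$, so more than $m/(2\ell)$ distinct short paths permanently cease to be links. There are at most $m\Delta^\ell$ short paths with at least one edge. Hence there are at most $2\ell\Delta^\ell+1=O(1)$ iterations.

(a) Let $Y$ be a small cut that splits no group at the start of an iteration. Suppose that an edge that remains in $H$ after the deletions joins a group inside $Y$ to a group outside $Y$. By maximality, each of the $2k\ell$ deleted forests connects these two groups, and so it has an edge between a group inside $Y$ and a group outside $Y$. This gives $2k\ell$ members of $\mathcal{P}$ that use an edge of $\partial(Y)$. But at most $2\ell\,d(Y)<2k\ell$ members can do so. Thus the merging creates no group that is split by $Y$, and (a) follows by induction.

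(b) In the last iteration we have $|\mathcal{P}|\leq2k\ell|\mathcal{T}|+m$. So Lemma~\ref{lemma:packing} gives an isolation $(X_T)_{T\in\mathcal{T}}$ whose cost $b$ satisfies
\[
b\leq8k|\mathcal{T}|+8m/\ell.
\]
The sets $X_T$ are disjoint, so at most $n/\ell$ of them have more than $\ell$ vertices. Consider any other $X_T$. It contains a seed; let $X$ be the vertex set of the connected component of $G[X_T]$ that contains this seed. Then $\Delta\leq|X|\leq\ell$ and $\partial(X)\subseteq\partial(X_T)$. Since $G$ is reduced, $d(X_T)\geq d(X)>D=16k$. Consequently,
\[
|\mathcal{T}|\leq b/(16k)+n/\ell.
\]
The two inequalities give $b\leq b/2+8(kn+m)/\ell$. As $16k\leq\Delta$ and $m\leq\Delta n/2$, we obtain $b\leq16(kn+m)/\ell\leq9\Delta n/\ell$.
\end{proof}

\subsection{Computing the cover}

\begin{proposition}
\label{proposition:cover}
Given a reduced graph with $n$ vertices, in $O(n)$ time we can compute a set $W$ of at most $n/4$ edges, such that $\partial(Y)\subseteq W$ for every deep bond $Y$.
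\end{proposition}
\begin{proof}
Compute $\mathcal{S}_1,\dots,\mathcal{S}_k$ by Lemma~\ref{lemma:seeds}, and let $\mathcal{T}_i$ be the output of Algorithm~\ref{algorithm:merge} on $\mathcal{S}_i$. Call a vertex $u$ \emph{$i$-ambiguous} if $B(u,2L)$ meets two groups of $\mathcal{T}_i$. Let $W$ consist of the edges that have an $i$-ambiguous endpoint for some $i$. Every ball $B(u,2L)$ has constant size, so $W$ is computed in $O(n)$ time.

Let $Y$ be a deep bond, and let $u$ be an endpoint of an edge of $\partial(Y)$. By Lemma~\ref{lemma:seeds}(a) and Lemma~\ref{lemma:merge}(a), there is an $i$ such that $Y$ splits no group of $\mathcal{T}_i$. By Lemma~\ref{lemma:seeds}(b), $B(u,2L)$ contains two seeds of $\mathcal{S}_i$ on opposite sides of $Y$. They belong to different groups, so $u$ is $i$-ambiguous. This proves $\partial(Y)\subseteq W$.

To bound $|W|$, fix $i$, and take the isolation $(X_T)_{T\in\mathcal{T}_i}$ of Lemma~\ref{lemma:merge}(b). Let $u$ be $i$-ambiguous. The sets $X_T$ are disjoint, so $B(u,2L)$ meets a group $T$ with $u\notin X_T$. A shortest path from $u$ to $T$ uses an edge of $\partial(X_T)$, and both endpoints of this edge are within distance $2L$ of $u$. There are at most $9\Delta n/\ell$ edges in the sets $\partial(X_T)$, and each accounts in this way for at most $\Delta^{2L+1}$ vertices $u$. Every vertex has at most $\Delta$ incident edges, and so
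\[
|W|\leq k\cdot\frac{9\Delta n}{\ell}\cdot\Delta^{2L+1}\cdot\Delta=\frac n4.\qedhere
\]
\end{proof}

\section{Computing the $k$-edge-connected components}
\label{section:components}

\subsection{Reduction to graphs of bounded degree}
Let $G$ be a connected graph with $m\geq1$ edges. Its \emph{expansion} $G_1$ is obtained as follows. Replace every vertex $v$ with a sequence of $\deg(v)$ copies, join every two consecutive copies with $k$ parallel edges, and attach every edge incident to $v$ to a different copy. Then $G_1$ is connected, has $2m$ vertices, and has maximum degree at most $2k+1\leq\Delta$.

A small cut of $G_1$ cannot separate two copies of the same vertex, and contracting the new edges gives back $G$. So the small cuts of $G_1$ correspond exactly to those of $G$, and we obtain the classes of $G$ from those of $G_1$ by keeping one copy of every vertex.

\subsection{The algorithm}
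Algorithm~\ref{algorithm:main} combines the expansion with Propositions~\ref{proposition:reduce} and~\ref{proposition:cover}.

\begin{algorithm}[ht]
\caption{\textsf{Compute the classes of a connected graph $G$}}
\label{algorithm:main}
\DontPrintSemicolon
\lIf{$G$ has no edges}{\Return $\{V(G)\}$}
compute the expansion $G_1$ of $G$\;
compute a reduced graph $G_2$ from $G_1$, by Proposition~\ref{proposition:reduce}\;
compute the edge set $W$ of $G_2$, by Proposition~\ref{proposition:cover}\;
recursively compute the classes of $G_3=G_2/(E(G_2)\setminus W)$\;
let $\mathcal{C}$ be the partition of $V(G_2)$ into the preimages of these classes\label{line:preimage}\;
refine $\mathcal{C}$ by every connected set $Y$ of $G_2$ with $|Y|\leq L$ and $d(Y)<k$\label{line:refine}\;
turn $\mathcal{C}$ into the classes of $G_1$, by Proposition~\ref{proposition:reduce}\;
\Return the corresponding classes of $G$\;
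\end{algorithm}

\begin{proposition}
\label{proposition:main}
On a connected graph with $m$ edges, Algorithm~\ref{algorithm:main} returns the $k$-edge-connected components in $O(m+1)$ time.
\end{proposition}
\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. The graph $G_2$ has at most $2m$ vertices, so the connected graph $G_3$ has at most $|W|\leq m/2$ edges. Hence the recursive call is correct. It remains to check that, after Line~\ref{line:refine}, $\mathcal{C}$ consists of the classes of $G_2$.

Every small cut of $G_3$ corresponds to a small cut of $G_2$, and Line~\ref{line:refine} uses only small cuts. So two vertices in different parts of $\mathcal{C}$ are not $k$-edge-connected. Conversely, let $x\not\equiv y$ in $G_2$, and let $Y$ be a small bond that separates them. If $Y$ is deep, then $\partial(Y)\subseteq W$. Thus $Y$ corresponds to a small cut of $G_3$, and Line~\ref{line:preimage} puts $x$ and $y$ into different parts. Otherwise, one side of $Y$ is a connected set with at most $L$ vertices, and Line~\ref{line:refine} puts $x$ and $y$ into different parts.

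Line~\ref{line:refine} examines $O(m)$ sets of constant size. Every other step, apart from the recursive call, also takes $O(m)$ time. The number of edges is at least halved in every call, so the total time is $O(m+m/2+m/4+\dots)=O(m)$.
\end{proof}

\end{document}
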